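\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\DD}{\mathcal{DD}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Macdonald identities and $q$-Nekrasov--Okounkov formulas]{A short proof of the partition forms of the Macdonald identities and of the $q$-Nekrasov--Okounkov formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahiche wrote the seven infinite families of Macdonald identities as sums of classical characters over cores and related partitions, and deduced six $q$-Nekrasov--Okounkov formulas. We prove these results from the Vandermonde determinant and the Cauchy and Littlewood identities for Schur functions. The Macdonald identities are not assumed, and the six types other than $A^{(1)}_{t-1}$ are treated together. Some signs and factors in the printed statements are corrected.
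\end{abstract}

\maketitle

\section{Introduction and notations}

The Nekrasov--Okounkov formula \cite{NO,We} expands any power of Euler's product in terms of hook lengths:
\[
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Bigl(1-\frac{z}{h_s^2}\Bigr)=\prod_{m\ge1}(1-T^m)^{z-1}.
\]
Han \cite{Han} deduced it from the Macdonald identity \cite{M72} of type $A^{(1)}_{t-1}$. A $q$-analogue was given in \cite{DH,INRS}, and P\'etr\'eolle \cite{P1,P2} treated two further types at $q=1$. Wahiche \cite{W} then wrote all seven infinite families of Macdonald identities as sums over partitions, and found $q$-Nekrasov--Okounkov formulas for the six remaining types. Lecouvey and Wahiche \cite{LW} later obtained the character expansions from the Weyl--Kac formula and affine Grassmannian elements. Our purpose is to give a short proof of the main results of \cite{W}.

We write $\N=\{0,1,\dots\}$ and $(z;T)_\infty=\prod_{j\ge0}(1-zT^j)$. Each $\pm$ in an exponent stands for a product over both signs. For a partition $\lambda$, let $\lambda'$ be its conjugate, $\ell(\lambda)$ its length, $h_s$ the hook length of a box $s$, $\Delta$ its main diagonal, and $d=d_\lambda=|\Delta|$. For $a\in\{1,0,-1\}$ put
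\[
\cP_a=\{\lambda:\lambda_i=\lambda'_i+a\text{ for }1\le i\le d_\lambda\}.
\]
Thus $\cP_1=\DD$ consists of the doubled distinct partitions, $\cP_{-1}=\DD'$ of their conjugates, and $\cP_0=\SC$ of the self-conjugate partitions.

A $g$-core is a partition with no hook of length $g$, and a subscript $(g)$ restricts a set to its $g$-cores. Let $(\nu^{(0)},\dots,\nu^{(g-1)})$ be the $g$-quotient of $\lambda$, where $\nu^{(k)}$ is read from the numbers $\lambda_i-i$ congruent to $k$. The set $\DD'^{1}_g$ consists of the $\lambda\in\DD'$ for which $\nu^{(g-1)}$ is a rectangle $((m-1)^m)$, $m\ge1$, and the other components are empty. In $\DD'^{2}_g$ the component $\nu^{(g/2-1)}$ may moreover be any square.

In each class modulo $g$, take the largest number of the form $\lambda_i-i$ ($i\ge 1$) and add $g$. The $t$ largest results $v_1>\dots>v_t$ form the \emph{$V_{g,t}$-coding} of $\lambda$.

\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{thm:A}
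For $t\ge1$,
\[
\sum_{\lambda\ t\text{-core}}(-1)^{|H_{<t}|}\,T^{|\lambda|}\,\frac{s_\mu(x_1,\dots,x_t)}{(x_1\cdots x_t)^{\ell(\lambda)}}
=(T;T)_\infty^{t-1}\prod_{i<j}\bigl(T(x_i/x_j)^{\pm1};T\bigr)_\infty ,
\]
where $H_{<t}=\{s\in\lambda:h_s<t\}$, $\mu_i=v_i-v_t+i-t$, and $\mathbf v$ is the $V_{t,t}$-coding of $\lambda$.
\end{thm}

The other types need a second parameter $b\in\{1,0,-1\}$. Throughout,
\[
\kappa=(b+1)/2,\qquad g=2t+a+b,\qquad t\ge1,\quad g\ge1 .
\]
If $b\ge0$, put $f_r(z)=z^r-z^{-r}$. If $b=-1$, put $f_0=1$ and $f_r(z)=z^r+z^{-r}$ for $r>0$. For $\ell(\mu)\le t$, the quotient
\[
\chi_\mu(\mathbf x)=\frac{\det\bigl(f_{\mu_j+t-j+\kappa}(x_i)\bigr)_{1\le i,j\le t}}{\det\bigl(f_{t-j+\kappa}(x_i)\bigr)_{1\le i,j\le t}}
\]
is the symplectic, odd orthogonal or even orthogonal character for $b=1,0,-1$ respectively. Set $\varepsilon_s=1$ for boxes above $\Delta$ and $\varepsilon_s=-1$ for boxes below $\Delta$. On $\Delta$, set $\varepsilon_s=1$ if $b\ge0$ and $\varepsilon_s=-1$ if $b=-1$. (The latter convention is written $\varepsilon'_s$ in \cite{W}.) Finally let $H=\{s\in\lambda:h_s<g,\ \varepsilon_s=1\}$. The six types have the following data.

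\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type&$(a,b)$&$\cF$&$\sigma(\lambda)$&$R$&$\zeta$\\ \hline
$C^{(1)}_t$&$(1,1)$&$\DD_{(g)}$&$|H|+d$&$\prod_i(Tx_i^{\pm2};T)_\infty$&$-u$\\
$A^{(2)}_{2t}$&$(1,0)$&$\DD_{(g)}$&$|H\setminus\Delta|$&$\prod_i(Tx_i^{\pm1};T)_\infty(Tx_i^{\pm2};T^2)_\infty$&$u$\\
$A^{(2)}_{2t-1}$&$(-1,1)$&$\DD'^{1}_g$&$|H|$&$(-T;T)_\infty\prod_i(T^2x_i^{\pm2};T^2)_\infty$&$u^{-1}$\\
$B^{(1)}_t$&$(-1,0)$&$\DD'^{1}_g$&$|H\setminus\Delta|+d$&$\prod_i(Tx_i^{\pm1};T)_\infty$&$-u^{-1}$\\
$D^{(2)}_{t+1}$&$(0,0)$&$\SC_{(g)}$&$|H\setminus\Delta|+d$&$(T^{1/2};T)_\infty\prod_i(T^{1/2}x_i^{\pm1};T^{1/2})_\infty$&$-1$\\
$D^{(1)}_t$&$(-1,-1)$&$\DD'^{2}_g$&$|H|+d$&$1$&$-u^{-2}$\\ \hline
\end{tabular}
\end{center}

\begin{thm}[{\cite[Theorem 1.3 and Section 5.2]{W}}]\label{thm:M}
For each row of the table,
\[
\sum_{\lambda\in\cF}(-1)^{\sigma(\lambda)}\,T^{|\lambda|/2}\chi_\mu(\mathbf x)
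=R\,(T;T)_\infty^t\prod_{i<j}(Tx_i^{\pm1}x_j^{\pm1};T)_\infty ,
\]
where $\mu_i=v_i+i-g$ and $\mathbf v$ is the $V_{g,t}$-coding of $\lambda$.
\end{thm}

Put $\eta=1,-1,0$ for $b=1,0,-1$ respectively, and define
\begin{gather*}
W(\lambda)=\prod_{s\in\lambda}\frac{1-u^{-2\varepsilon_s}q^{h_s}}{1-q^{h_s}}\prod_{s\in\Delta}\frac{1+\eta uq^{h_s/2}}{1+\eta u^{-1}q^{h_s/2}},\\
\Pi(u)=\prod_{m,r\ge1}\left(\frac{(1-u^{-2}q^{r+1}T^m)(1-u^2q^rT^m)}{(1-q^rT^m)(1-q^{r+1}T^m)}\right)^{\lceil r/2\rceil},\qquad
\Theta(u)=\Pi(u)\prod_{m,r\ge1}\frac{1-uq^{r-1}T^m}{1-u^{-1}q^rT^m}.
\end{gather*}

\begin{thm}[{\cite[Theorem 1.4 and Section 6.1]{W}}]\label{thm:NO}
For formal variables $T,q,u$ and each row of the table,
\[
\sum_{\lambda\in\cP_a}\zeta^{d_\lambda}\,T^{|\lambda|/2}\,W(\lambda)=
\begin{cases}
\Theta(-\zeta)&\text{in the first four types},\\[1mm]
\displaystyle (T^{1/2};T)_\infty\,\Pi(u)\prod_{m,r\ge1}\frac{1-u^{-1}q^{r-1/2}T^{m/2}}{1-uq^{r-1/2}T^{m/2}}&\text{in type }D^{(2)}_{t+1},\\[4mm]
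\Pi(uq)&\text{in type }D^{(1)}_t.
\end{cases}
\]
\end{thm}

\begin{rk}
For $b\le0$, the paper \cite{W} writes $q^2$ for our $q$. The other differences from its printed statements are corrections.

(i) In types $B^{(1)}_t$ and $A^{(2)}_{2t-1}$, the printed summands of Theorems \ref{thm:M} and \ref{thm:NO} must be multiplied by $(-1)^{d_\lambda}$. For instance, $\lambda=(1,1)$ needs the sign $-1$ in Theorem \ref{thm:M} to produce the term $-Tx_1x_2$. The factor $(-T;T)_\infty$ of $R$ is also missing there in type $A^{(2)}_{2t-1}$.

(ii) In the other four types our sums are the printed ones, but some factors of the products in Theorem \ref{thm:NO} differ. For instance, in type $C^{(1)}_t$ at $q=0$, the coefficient of $T$ in the sum comes from $\lambda=(2)$ alone and equals $-u$. The product printed in \cite[Theorem 1.4]{W} gives $u-u^2$.
\end{rk}

The proof in \cite{W} starts from the Macdonald identities and matches their quadratic forms with partitions. Type by type, it then needs a parity count for the sign and a hook product formula valid on the whole family $\cF$. We sum instead over all of $\cP_a$, which does not depend on $t$, and the product follows from a functional equation. One Laplace expansion then yields the family $\cF$, the coding and the sign together. Hook products are needed only for $t>\ell(\lambda)$, where they reduce to a single telescoping product. The hook product theorems of \cite[Section 4.2]{W} are thus bypassed rather than reproved.

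The tools are not new. Expansions of the Macdonald products in universal characters go back to King \cite{K90}; see also Westbury \cite{We}. P\'etr\'eolle \cite{P2} observed that King's results and the dimension formulas of \cite{EK} give his identities at $q=1$. Our functional equation is the reflection argument for free boundary Schur processes \cite{BCC,BBNV}, which Yang \cite{Y} applied to sums of symplectic characters over all partitions. Lemma \ref{lm:str} is a form of the classical modification rules \cite{K71,KT}, and we prove it by the Laplace expansion commonly used for dual Cauchy identities (see \cite{BG}). Lemma \ref{lm:hook} is a hook-content formula of the kind found in \cite{EK,CS}, and removing the largest hook is also the induction step of \cite{W}. Our contribution is to combine these tools, through Lemma \ref{lm:word}, into one proof.

Section \ref{s:word} describes the partitions involved. Section \ref{s:prod} produces the infinite products and Section \ref{s:hook} the hook products. Theorems \ref{thm:A} and \ref{thm:M} are proved in Section \ref{s:mac}, and Theorem \ref{thm:NO} in Section \ref{s:NO}.

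\section{Combinatorial properties of the sets $\cP_a$}\label{s:word}

Fix a row of the table. For $\lambda\in\cP_a$, call the numbers
\[
\beta_i=\lambda_i-i+\tfrac{1-a}2\qquad\text{and}\qquad \gamma_j=j-1-\lambda'_j+\tfrac{1-a}2\qquad(i,j\ge1)
\]
its \emph{beads} and its \emph{holes}. They partition $\Z+\frac{1-a}2$ by \cite[I.(1.7)]{M95}. The pair $(i,j)$ is a box exactly when $\gamma_j<\beta_i$, and its hook length is then $\beta_i-\gamma_j$. By the definition of $\cP_a$,
\begin{equation}\label{eq:sym}
\beta_i=-\gamma_i>0\quad(i\le d),\qquad \beta_i\le0\le\gamma_i\quad(i>d).
\end{equation}
Hence $p\neq0$ is a bead if and only if $-p$ is a hole. The position $0$ is a hole if $a=1$ and a bead if $a=-1$.

\begin{lm}\label{lm:word}
Let $\lambda\in\cP_a$.
\begin{enumerate}
\item The pairs $i\le j$ with $\gamma_i+\gamma_j<0$ are exactly the boxes on or above $\Delta$, and such a box has hook length $-\gamma_i-\gamma_j$.
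\item $\lambda\in\cF$ if and only if no box has $h_s=g$ and $\varepsilon_s=1$.
\item Let $\lambda\in\cF$ and $r\in\kappa+\N$. Then $r$ differs from every $|\gamma_j+g/2|$ if and only if $r-g/2$ is the largest bead of its class modulo $g$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Either condition forces $i\le d$, and then $\gamma_i+\gamma_j=\gamma_j-\beta_i$.

(2) A hook of length $g$ is a pair $(p,p+g)$ made of a hole and a bead. By \eqref{eq:sym}, its box is above, on or below $\Delta$ according as $2p+g$ is positive, zero or negative. If $p\notin\{0,-g\}$, its mirror image $(-p-g,-p)$ is also a hook. So the stated condition allows only the hook $(-g,0)$, which requires $a=-1$, and, when $b=-1$, the hook $(-g/2,g/2)$.

In the rows with $a\ge0$ this says that $\lambda$ is a $g$-core. For $a=-1$ it says, by the mirror symmetry, that there is at most one hook of length $g$ in the class of $0$, at most one in the class of $g/2$ if $b=-1$, and none elsewhere. The hooks of length $g$ in a class are the removable boxes of the corresponding component of the $g$-quotient. Thus the condition means that $\nu^{(g-1)}$, and $\nu^{(g/2-1)}$ if $b=-1$, are rectangles and the other components are empty. By \eqref{eq:sym} these rectangles must have the form $((m-1)^m)$ and $(n^n)$.

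(3) Put $p=r-g/2$. The first condition says that $p$ and $-p-g$ are beads. Since $p+g>0$, it says that $p$ is a bead and $p+g$ is a hole. By (2), a positive hole is followed only by holes in its class.
\end{proof}

\section{The Macdonald products as series of universal characters}\label{s:prod}

We use plethystic notation, with $\Exp[A]=\exp\sum_{k\ge1}\mathsf p_k[A]/k$. Thus $\Exp$ turns sums into products, and $\Exp[-z]=1-z$ for a monomial $z$. The Schur functions $s_\lambda[Y]$ are orthonormal for the Hall scalar product, and $s_\lambda[-Y]=(-1)^{|\lambda|}s_{\lambda'}[Y]$. The Cauchy identity $\Exp[UY]=\sum_\mu s_\mu[U]s_\mu[Y]$ and the rule $s_\lambda[Y+U]=\sum_\mu s_{\lambda/\mu}[Y]s_\mu[U]$ (see \cite[I.4--5]{M95}) give
\begin{equation}\label{eq:adj}
\bigl\langle \Exp[UY]\,P[Y],\,Q[Y]\bigr\rangle=\bigl\langle P[Y],\,Q[Y+U]\bigr\rangle .
\end{equation}
In every scalar product below, the right entry is a power series in $T^{1/2}$ each of whose coefficients has finite degree. All the expressions are therefore well-defined formal series.

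Put
\[
L_{-1}[Y]=\prod_{i<j}(1-y_iy_j),\qquad L_0[Y]=L_{-1}[Y]\prod_i(1-y_i),\qquad L_1[Y]=L_{-1}[Y]\prod_i(1-y_i^2).
\]
These products visibly satisfy
\begin{equation}\label{eq:add}
L_a[A+B]=L_a[A]\,L_a[B]\Exp[-AB].
\end{equation}
Littlewood's identities \cite[I.5, Example 9]{M95} state that
\begin{equation}\label{eq:lit}
L_a[Y]=\sum_{\lambda\in\cP_a}\delta(\lambda)s_\lambda[Y],\qquad \delta(\lambda)=\prod_{s\in\Delta}(-1)^{\lceil h_s/2\rceil}.
\end{equation}

Let $X=\sum_{i=1}^t(x_i+x_i^{-1})$. For partitions of any length, define the universal characters $\hat\chi_\lambda$ by
\begin{equation}\label{eq:univ}
\Exp[XY]\,L_b[-Y]=\sum_\lambda\hat\chi_\lambda(\mathbf x)\,s_\lambda[Y].
\end{equation}

\begin{prop}\label{pr:prod}
We have
\begin{equation}\label{eq:prod}
\sum_{\lambda\in\cP_a}\delta(\lambda)\,T^{|\lambda|/2}\hat\chi_\lambda(\mathbf x)=C\prod_{m\ge1}L_a[T^{m-1/2}X]\,L_b[T^mX],
\end{equation}
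where $C=(-T;T)_\infty$ if $a=-b\ne0$, $C=(T^{1/2};T)_\infty$ if $a=b=0$, and $C=1$ otherwise.
\end{prop}

\begin{proof}
The left side is $F(X)$, where $F(U)=\langle\Exp[UY]L_b[-Y],L_a[T^{1/2}Y]\rangle$. Apply \eqref{eq:adj} and \eqref{eq:add} once in each direction:
\begin{align*}
F(U)&=L_a[T^{1/2}U]\,\bigl\langle L_b[-Y],\ \Exp[-TUY]L_a[T^{1/2}Y]\bigr\rangle\\
&=L_a[T^{1/2}U]\,\bigl\langle L_b[TU-Y],\ L_a[T^{1/2}Y]\bigr\rangle
=L_a[T^{1/2}U]\,L_b[TU]\,F(TU).
\end{align*}
Iteration gives \eqref{eq:prod} with $C=F(0)$. By \eqref{eq:lit}, $F(0)$ is the sum of $(-T^{1/2})^{|\lambda|}$ over $\cP_a\cap\cP_{-b}$. If $a\ne-b$, only the empty partition occurs. If $a=-b$, then $\lambda$ is determined by its diagonal hook lengths. These are arbitrary distinct positive integers, even for $a\neq0$ and odd for $a=0$. This gives the stated values of $C$.
\end{proof}

For type $A^{(1)}_{t-1}$, put $X_+=\sum_ix_i$ and $X_-=\sum_ix_i^{-1}$. Let $\hat s_\lambda$ be the coefficient of $s_{\lambda'}[Y]s_\lambda[Z]$ in $\Exp[-X_+Y-X_-Z-YZ]$.

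\begin{prop}\label{pr:prodA}
We have $\sum_\lambda(-T)^{|\lambda|}\hat s_\lambda=(T;T)_\infty^{-1}\prod_{i,j=1}^t(Tx_i/x_j;T)_\infty$.
\end{prop}

\begin{proof}
The left side is $G(X_+,X_-)$, where $G(U,V)=\langle\Exp[-UY-VZ-YZ],\Exp[-TYZ]\rangle$ and the scalar product is taken in both $Y$ and $Z$. By \eqref{eq:adj},
\begin{align*}
G(U,V)&=\bigl\langle\Exp[-YZ],\ \Exp[-T(Y-U)(Z-V)]\bigr\rangle\\
&=\Exp[-TUV]\,\bigl\langle\Exp[-(Y+TV)(Z+TU)],\ \Exp[-TYZ]\bigr\rangle\\
&=\Exp[-(T+T^2)UV]\,G(TU,TV).
\end{align*}
Now iterate, and use $G(0,0)=\sum_\lambda T^{|\lambda|}=(T;T)_\infty^{-1}$.
\end{proof}

\section{Hook length products in large rank}\label{s:hook}

Let $c=\kappa$ or $c=1/2$. For $k\in\N$, the quotient $f_{c+k}(z)/f_c(z)$ is a monic polynomial of degree $k$ in $z+z^{-1}$. The Vandermonde determinant therefore gives
\begin{equation}\label{eq:den}
\det\bigl(f_{c+j-1}(\xi_i)\bigr)_{1\le i,j\le n}=\prod_if_c(\xi_i)\prod_{i<j}\bigl(\xi_j+\xi_j^{-1}-\xi_i-\xi_i^{-1}\bigr).
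\end{equation}

\begin{lm}\label{lm:hook}
Take $c=1$ if $b=1$ and $c=1/2$ otherwise, and put $u=q^{g/2}$. If $\lambda\in\cP_a$ and $\ell(\lambda)<t$, then
\[
\delta(\lambda)\,\chi_\lambda(q^c,q^{c+1},\dots,q^{c+t-1})=\zeta^{d_\lambda}W(\lambda).
\]
\end{lm}

\begin{proof}
Write $\tau(z)=q^{z/2}-q^{-z/2}$ and $r_i=\lambda_i+t-i+\kappa=g/2+\beta_i$. We have $f_r(q^k)=f_k(q^r)$, apart from a factor $2$ when $r=0$, and $r_t=\kappa$ does not depend on $\lambda$. So by \eqref{eq:den} the specialized character is, up to a factor independent of $\lambda$,
\[
\prod_if_c(q^{r_i})\prod_{i<j}\tau(r_i-r_j)\,\tau(r_i+r_j).
\]

We use induction on $d$, the case $d=0$ being clear. Remove the first row and column of $\lambda$ to get $\bar\lambda\in\cP_a$. The remaining boxes keep their hook lengths and signs, and the bead $A=\beta_1$ moves to $-A$. Hence
\begin{equation}\label{eq:ratio}
\frac{\chi_\lambda}{\chi_{\bar\lambda}}=\frac{f_c(q^{g/2+A})}{f_c(q^{g/2-A})}\prod_{p\in\{\beta_2,\dots,\beta_t\}}\frac{\tau(A-p)\,\tau(g+A+p)}{\tau(|A+p|)\,\tau(g-A+p)}.
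\end{equation}
Put $\varphi(k)=\tau(g-k)/\tau(k)$, so that $\varphi(k)\varphi(g-k)=1$ and $\varphi(g/2)=1$. The beads $p<-A$ in \eqref{eq:ratio} are $p=-A-k$ for $1\le k\le K$, where $K=t-\ell(\lambda)=g/2-A-\kappa$. They contribute
\[
\prod_{k=1}^K\frac{\varphi(k)}{\varphi(k+2A)}=\prod_{k=1}^{2A}\frac{\varphi(k)}{\varphi(K+k)}
=\varphi(g/2+A)^b\prod_{-A\le p<A}\varphi(A-p).
\]
In the last step we paired the arguments $K+k$ that are symmetric about $g/2$, and $p$ runs over both beads and holes.

Each bead $p$ with $-A<p<A$ contributes $\varphi(A-p)^{-1}\tau(g+A+p)/\tau(A+p)$ to \eqref{eq:ratio}. After cancellation, each hole $p<A$ leaves $\tau(g-h)/\tau(h)$ with $h=A-p$, and each of these beads leaves $\tau(g+h)/\tau(h)$ with $h=A+p$. These numbers $h$ are the hook lengths of the $\lambda_1$ boxes of the first row, and of the other $\lambda_1-a-1$ boxes of the first column. For $\varepsilon=\pm1$,
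\[
\frac{\tau(g-\varepsilon h)}{\tau(h)}=-\varepsilon u^{\varepsilon}\,\frac{1-u^{-2\varepsilon}q^h}{1-q^h},
\]
and the constants $-\varepsilon u^\varepsilon$ multiply to $(-1)^{\lambda_1}u^{a+1}$.

The factor still unaccounted for is $\varphi(g/2+A)^bf_c(q^{g/2+A})/f_c(q^{g/2-A})$. For $b=1,0,-1$ it equals, respectively,
\[
u^{-1}\frac{1+uq^A}{1+u^{-1}q^A},\qquad -u^{-1}\frac{1-uq^A}{1-u^{-1}q^A},\qquad -u^{-2}\frac{1-u^2q^{2A}}{1-u^{-2}q^{2A}}.
\]
The box $(1,1)$ has hook length $2A$. So the first two fractions are its diagonal factor in $W(\lambda)$, and the third changes its sign $\varepsilon$ to $-1$. Finally $\delta(\lambda)/\delta(\bar\lambda)=(-1)^{\lceil A\rceil}=(-1)^{\lambda_1+\one_{a=1}}$. All the constants thus multiply to $(-1)^{\one_{a=1}}u^{a+1}$ times $u^{-1}$, $-u^{-1}$ or $-u^{-2}$, which is $\zeta$.
\end{proof}

\section{Macdonald identities as sums over partitions}\label{s:mac}

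\subsection{Signs and vanishing of universal characters}
Let $J$ be the set of pairs of positive integers $(i,j)$ with $i\le j$ if $b=1$, and with $i<j$ otherwise.

\begin{lm}\label{lm:str}
Let $\lambda$ be any partition, and put $m_j=t+\kappa+j-1-\lambda'_j$ for $j\ge1$. If $m_i+m_j=0$ for some $(i,j)\in J$, then $\hat\chi_\lambda=0$. Otherwise the numbers $|m_j|$ miss exactly $t$ elements $r_1>\dots>r_t$ of $\kappa+\N$, and
\[
\hat\chi_\lambda=(-1)^{\#\{(i,j)\in J\,:\,m_i+m_j<0\}}\chi_\mu,\qquad \mu_i=r_i-t-\kappa+i.
\]
In particular $\hat\chi_\lambda=\chi_\lambda$ when $\ell(\lambda)<t$.
\end{lm}

\begin{proof}
Let $D$ denote the determinant \eqref{eq:den} with $c=\kappa$, its columns being labelled $\kappa,\kappa+1,\dots$. Take $N>|\lambda|$ and $Y=y_1+\dots+y_N$. By \eqref{eq:den},
\[
\frac{D(x_1,\dots,x_t,y_1^{-1},\dots,y_N^{-1})}{D(x_1,\dots,x_t)}
=\frac{\prod_{i<j}(y_i-y_j)}{(y_1\cdots y_N)^{t+\kappa+N-1}}\;L_b[Y]\Exp[-XY].
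\]
We extract the coefficient of $\prod_jy_j^{-m_j}$. On the right it is the coefficient of $s_{\lambda'}[Y]$ in $L_b[Y]\Exp[-XY]$, which is $(-1)^{|\lambda|}\hat\chi_\lambda$ by \eqref{eq:univ}.

On the left, the row of $y_j^{-1}$ must use the column $|m_j|$. This is impossible exactly when two of the $|m_j|$ coincide, or when $b=1$ and some $m_j$ is $0$. This proves the first assertion. Otherwise the rows of the $x_i$ use the remaining columns $r_t<\dots<r_1$, and the coefficient is $\pm\chi_\mu$.

To find the sign, let $n$ be the number of negative $m_j$. The chosen entries contribute $(-1)^n$ if $b\ge0$, and $1$ if $b=-1$. The sequence $(r_t,\dots,r_1,|m_1|,\dots,|m_N|)$ has $|\mu|$ inversions involving some $r_i$. Since the $m_j$ increase, its other inversions are the pairs $i<j$ with $m_i+m_j<0$. Moreover $|\lambda|-|\mu|=\sum_j(|m_j|-m_j)$, which has the parity of $n$ if $b=0$ and is even otherwise. So the factor $(-1)^n$ survives only for $b=1$, where it accounts for the pairs $i=j$.

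If $\ell(\lambda)<t$, all $m_j$ are positive, and they miss the numbers $\lambda_i-i+t+\kappa$ for $i\le t$.
\end{proof}

\subsection{The six types of the table}

\begin{proof}[Proof of Theorem \ref{thm:M}]
We have $L_{-1}[zX]=(1-z^2)^t\prod_{i<j}(1-z^2x_i^{\pm1}x_j^{\pm1})$. The series $L_0[zX]$ and $L_1[zX]$ have the additional factors $\prod_i(1-zx_i^{\pm1})$ and $\prod_i(1-z^2x_i^{\pm2})$. So the right side of \eqref{eq:prod} is the required product.

On the left side, let $\lambda\in\cP_a$, so that $m_j=\gamma_j+g/2$. By Lemma \ref{lm:word}(1), a pair $s=(i,j)\in J$ satisfies
\[
m_i+m_j=g-h_s\ \text{ if }s\in\lambda,\qquad m_i+m_j\ge g>0\ \text{ otherwise}.
\]
The boxes in $J$ are those with $\varepsilon_s=1$, except that $\Delta$ is omitted when $b=0$. In that case no diagonal hook has length $g$, by parity. Lemmas \ref{lm:str} and \ref{lm:word}(2) now show that the nonzero terms are those with $\lambda\in\cF$.

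For such $\lambda$, Lemma \ref{lm:word}(3) shows that the $r_i-g/2$ are those class maxima of beads which are at least $\kappa-g/2$. They are therefore the $t$ largest class maxima. Thus $r_i-g/2=v_i-g+\frac{1-a}2$, that is, $\mu_i=v_i+i-g$.

The sign of the term is $\delta(\lambda)(-1)^{\#\{s\in\lambda\cap J:\,h_s>g\}}$. If $n_+$ boxes lie strictly above $\Delta$, then $\delta(\lambda)=(-1)^{n_++d\one_{a\ne1}}$ and $|\lambda\cap J|=n_++d\one_{b=1}$. So the exponent of $-1$ is, modulo $2$,
\[
\#\{s\in\lambda\cap J:h_s<g\}+d\,(\one_{a\ne1}+\one_{b=1})\equiv\sigma(\lambda).\qedhere
\]
\end{proof}

\subsection{Type $A^{(1)}_{t-1}$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We evaluate $\hat s_\lambda$ in the same way. Here the beads are $\beta_i=\lambda_i-i$ and the holes are $\gamma_j=j-1-\lambda'_j$. Take $N>|\lambda|$ and $\xi=(z_N,\dots,z_1,x_1,\dots,x_t,y_1^{-1},\dots,y_N^{-1})$. With columns labelled by $-N\le k<t+N$, the Vandermonde determinant gives
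\[
\frac{\det(\xi_i^{\,k})}{\prod_{i<j}(x_j-x_i)}=\frac{\prod_{i<j}(y_i-y_j)(z_i-z_j)}{\prod_jy_j^{t+N-1}z_j^N}\,\Exp[-X_+Y-X_-Z-YZ].
\]
The coefficient of $\prod_jz_j^{\beta_j}y_j^{-t-\gamma_j}$ on the right is $\hat s_\lambda$. On the left, the row of $z_i$ must use the column $\beta_i$, and that of $y_j^{-1}$ the column $t+\gamma_j$. These columns are distinct exactly when $\lambda$ is a $t$-core. The remaining columns are then the holes $k$ such that $k-t$ is a bead, namely $v_t<\dots<v_1$. In particular $v_t=\gamma_1=-\ell(\lambda)$.

The sequence $(\beta_N,\dots,\beta_1,v_t,\dots,v_1,t+\gamma_1,\dots,t+\gamma_N)$ has $|\lambda|$ inversions involving a bead. Its other inversions are the pairs with $\gamma_j<v_i-t$. This inequality says that the class of $v_i$ has a bead above $\gamma_j$. For a $t$-core, this is equivalent to that class having a bead strictly between $\gamma_j$ and $\gamma_j+t$. These inversions therefore correspond to the boxes of $H_{<t}$, and
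\[
\hat s_\lambda=(-1)^{|\lambda|+|H_{<t}|}\frac{\det(x_i^{v_j})}{\det(x_i^{t-j})}
=(-1)^{|\lambda|+|H_{<t}|}\frac{s_\mu(\mathbf x)}{(x_1\cdots x_t)^{\ell(\lambda)}}.
\]
Proposition \ref{pr:prodA} completes the proof.
\end{proof}

\section{$q$-Nekrasov--Okounkov formulas}\label{s:NO}

\begin{proof}[Proof of Theorem \ref{thm:NO}]
The substitution $u\mapsto-u$ turns the formulas of types $C^{(1)}_t$ and $B^{(1)}_t$ into those of types $A^{(2)}_{2t}$ and $A^{(2)}_{2t-1}$. We may therefore leave out the last two.

In \eqref{eq:prod}, specialize $\mathbf x$ and $u$ as in Lemma \ref{lm:hook}. By Lemmas \ref{lm:hook} and \ref{lm:str}, the left side agrees with the sum in Theorem \ref{thm:NO} in the coefficient of $T^{n/2}$ for every $n<t$.

For the right side, note that $L_{-1}=\Exp[-\mathsf e_2]$, $L_0=\Exp[-\mathsf e_2-\mathsf p_1]$ and $L_1=\Exp[-\mathsf h_2]$, where $\mathsf e_2=(\mathsf p_1^2-\mathsf p_2)/2$ and $\mathsf h_2=(\mathsf p_1^2+\mathsf p_2)/2$. Put $S(w)=q^{1/2}(w^{-1}-w)/(1-q)$. Then
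\[
\mathsf e_2[S(w)]=\mathsf h_2[S(w^{-1})]=\frac{q\,(qw^{-2}+w^2-1-q)}{(1-q)(1-q^2)},\qquad \frac q{(1-q)(1-q^2)}=\sum_{r\ge1}\lceil r/2\rceil q^r.
\]
Consequently
\[
\Exp\Bigl[-\tfrac T{1-T}\,\mathsf e_2[S(w)]\Bigr]=\Pi(w)=\Pi(q^{1/2}/w).
\]
Using also $\mathsf h_2[S-1]=\mathsf h_2[S]-S$, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|l}
\text{type}&u&X&\text{right side of \eqref{eq:prod}}\\ \hline
C^{(1)}_t&q^{t+1}&S(uq^{-1/2})-1&\Pi(u)\Exp\bigl[\frac T{1-T}\frac{q/u-u}{1-q}\bigr]=\Theta(u)\\
B^{(1)}_t&q^{t-1/2}&S(uq^{1/2})&\Pi(u^{-1})\Exp\bigl[\frac T{1-T}\frac{qu-1/u}{1-q}\bigr]=\Theta(u^{-1})\\
D^{(2)}_{t+1}&q^{t}&S(u)&(T^{1/2};T)_\infty\,\Pi(u)\Exp\bigl[-\frac{T^{1/2}}{1-T^{1/2}}S(u)\bigr]\\
D^{(1)}_t&q^{t-1}&S(uq)&\Pi(uq)
\end{array}
\]
These are the products in Theorem \ref{thm:NO}. Their exponential form shows that, for a free variable $u$, the coefficient of $T^{n/2}$ in each is a Laurent polynomial in $u$ over $\mathbb Q(q^{1/2})$. The corresponding coefficient of the sum is a rational function of $u$. The two agree at $u=q^{t+(a+b)/2}$ for all large $t$, so they are equal.
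\end{proof}

\end{document}
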